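# Asymptotics at all scales and wave operators for the polynomial Szegő class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denisov and Kupin proved $L^2$ asymptotics for the orthogonal polynomials of a measure in the polynomial Szegő class. We extend their theorem to all bounded weights. For polynomial weights we give a rate, and we show that the asymptotics hold near almost every point at all scales, on average over the degree and up to a constant phase. We then settle their question on wave operators whose modifier is a function of the free matrix. Such operators exist for every measure in the class if and only if all zeros of the weight have order two.

## 1. Introduction

Let $d\sigma=w\,dm+d\sigma_s$ be a probability measure on $\mathbb T$, where $m$ is normalized Lebesgue measure. Let $\varphi_n$ be its orthonormal polynomials, $\varphi_n^*$ the reversed polynomials, $\alpha_n$ the Verblunsky coefficients, and $\rho_n=(1-|\alpha_n|^2)^{1/2}$. For
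$$p(t)=\prod_j|t-\zeta_j|^{2\kappa_j},\qquad d=\sum_j\kappa_j,\tag{1}$$
with distinct $\zeta_j\in\mathbb T$ and $\kappa_j\in\mathbb N$, write $\sigma\in(pS)$ if $p\log w\in L^1(m)$.

Let $H$ be the conjugate function operator, and put
$$\mathcal E(v)=\exp\big(v+iH(pv)/p\big),\quad \tilde D=\mathcal E(\tfrac12\log w),\quad \tilde\varphi_n^*=\mathcal E(\log|\varphi_n|),\quad \xi_n=\tilde D\tilde\varphi_n^*.$$
Then $\tilde D$ and $\tilde\varphi_n^*$ are the boundary values of the modified Szegő function and the modified polynomials of [DK].

The CMV basis of $L^2(\sigma)$ is $\chi_{2k}=t^{-k}\varphi_{2k}^*$, $\chi_{2k-1}=t^k\overline{\varphi_{2k-1}^*}$. Let $\mathcal F:L^2(\sigma)\to\ell^2(\mathbb Z_+)$ be expansion in this basis, and let $\mathcal C=\mathcal Ft\mathcal F^{-1}$ be the five-diagonal CMV matrix. Write $\mathcal F_0,\mathcal C_0$ when $\sigma=m$. Define isometries onto the absolutely continuous subspace of $\mathcal C$ by
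$$\Omega_+\mathcal F_0g=\mathcal F(g/\tilde D),\qquad \Omega_-\mathcal F_0g=\mathcal F\big(g/\overline{\tilde D}\big),$$
where the quotients are set to zero $\sigma_s$-a.e.

### Previous results

The main theorem of Denisov and Kupin [DK] says that, for $\sigma\in(pS)$, $\xi_n\to1$ inside the disc and in $L^2(m)$. They deduce that $e^{W(\mathcal C,2n)}\mathcal C^n\mathcal C_0^{-n}\to\Omega_\pm$, with a modifier that is a function of the *perturbed* matrix. They leave open whether one can pass to limits of the form $\mathcal C^n\mathcal C_0^{-n}e^{\tilde W(\mathcal C_0,n)}$. I know of no later improvement of these results for $(pS)$.

More is known in the Szegő class $p=1$.

- Máté, Nevai and Totik [MNT] proved a.e. Cesàro convergence of $|\xi_n|^2$.
- Bessonov and Nicolau [BN] proved strong Cesàro convergence of $|\xi_n|^2$, uniformly in almost every Stolz angle. They treat $\xi_n$ itself under extra regularity assumptions.
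- Denisov [De] showed that $\varphi_n^*$ can diverge at every point of $\mathbb T$.
- The unmodified CMV wave operators exist [Si, §10.7].

Wave operators are also known for Szegő-class Jacobi matrices under an extra logarithmic condition [DY], and, with modifiers, for Schrödinger potentials in $L^q$, $q<2$ [CK].

### New results

Let $P_z$ be the Poisson kernel and $P_z[F]=\int P_zF\,dm$. Put
$$S_n=\int p\log|\varphi_n|^2dm,\qquad S_\infty=-\int p\log w\,dm,\qquad a_n=\sum_{|k-n|\le d}|\alpha_k|^2 .$$

**Theorem 1.**

(a) *Let $p$ be any bounded measurable function with $p>0$ a.e. and $p\log w\in L^1$. Then $\|p\log|\xi_n|\|_1\to0$ and $\|\xi_n-1\|_2\to0$. In particular $S_n\to S_\infty$.*

*Now let $p$ be as in (1), and let $\sigma\in(pS)$.*

(b) *There are constants $C,C_0$ depending only on $p$ such that, for $n\ge d$,*
$$\int p^2|\xi_n-1|^2dm\le C\,(S_\infty-S_n+C_0a_n).$$

(c) *For almost every $\zeta\in\mathbb T$,*
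$$\lim_{n\to\infty}\ \sup_{R\in\mathbb N}\ \frac1R\sum_{k=n}^{n+R-1}\ \min_{|c|=1}P_{(1-1/R)\zeta}\big[\,|\xi_k-c|^2\,\big]=0 .$$

Part (a) is a short consequence of Khrushchev's theory. It applies to every measure with $w>0$ a.e., by taking $p=(1+|\log w|)^{-1}$. In (c), the theorem of [DK] gives only bounded $R$. The uniformity in $R$ and the rate (b) are the inputs for part (a) of the next theorem.

**Theorem 2.** *Let $p$ be as in (1).*

(a) *Suppose all $\kappa_j=1$. For every $\sigma\in(pS)$ there are real trigonometric polynomials $W_n$, $n\in\mathbb Z$, such that*
$$\mathcal C^n\mathcal C_0^{-n}e^{iW_n(\mathcal C_0)}\to\Omega_\pm\quad\text{strongly as }n\to\pm\infty .$$

(b) *Suppose some $\kappa_j\ge2$. There is a purely absolutely continuous $\sigma\in(pS)$ such that, for any bounded Borel functions $M_n$, the operators $\mathcal C^nM_n(\mathcal C_0)$ have no nonzero strong limit as $n\to+\infty$ or as $n\to-\infty$.*

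By [Si, Theorem 2.8.1], part (a) covers all $\alpha\in\ell^4$ with $(\alpha_{k+1}-\alpha_k)\in\ell^2$. Up to a rotation, the example in (b) has $(\alpha_{k+1}-\alpha_k)\in\ell^2$ and $\alpha\in\ell^{4+\varepsilon}$ for every $\varepsilon>0$. So the exponent 4 is sharp. The $W_n$ are obtained from the evolution of one vector, and I do not claim a closed formula for them.

## 2. Standard facts

The following can be found in [Kh] and [Si]. Let $f_k$ be the Schur function with Schur parameters $\alpha_k,\alpha_{k+1},\dots$. The function $b_k=\varphi_k/\varphi_k^*$ has Schur parameters $-\bar\alpha_{k-1},\dots,-\bar\alpha_0,1$.

**(F1)** One has $f_k=(\alpha_k+zf_{k+1})/(1+\bar\alpha_kzf_{k+1})$, and hence
$$1-|zf_{k+1}|^2=\rho_k^2(1-|f_k|^2)/|1-\bar\alpha_kf_k|^2.$$
The Taylor coefficient of order $j$ of a Schur function is a polynomial, without constant term, in its first $j+1$ parameters and their conjugates.

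**(F2)** The probability measure $\sigma_l=|\varphi_l|^{-2}dm$ has coefficients $\alpha_0,\dots,\alpha_{l-1},0,0,\dots$. Its moments of order at most $l$ are those of $\sigma$.

**(F3)** (Khrushchev's formula.) With $s_k=zb_kf_k$, the Herglotz transform of $|\varphi_k|^2d\sigma$ is $(1+s_k)/(1-s_k)$. Thus $|\varphi_k|^2w=(1-|f_k|^2)/|1-s_k|^2$ a.e.

**(F4)** (Rakhmanov, Khrushchev.) If $w>0$ a.e., then $\|f_k\|_2\to0$. Hence $\alpha_k\to0$ and $\mathcal C-\mathcal C_0$ is compact.

**(F5)** A string $\alpha_N,\dots,\alpha_{k-1}$ has normalized Wall polynomials $A,B$ of degree less than $k-N$. They satisfy $|B|^2-|A|^2=1$ on $\mathbb T$, $B\ne0$ on $\overline{\mathbb D}$, $B(0)=\prod_{N\le i<k}\rho_i^{-1}$, and
$$\varphi_k^*=B\varphi_N^*-zA\varphi_N,\qquad f_N=\frac{A+zB^*f_k}{B+zA^*f_k}.$$
The reversal is in degree $k-N-1$.

## 3. Proof of Theorem 1

Write $v_k=\log|\xi_k|$, so that $\xi_k=\mathcal E(v_k)$.

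### Part (a)

By (F3) and (F4), $v_k\to0$ in measure. Also
$$|v_k|\le|\xi_k|+|\varphi_k|^{-1}+\tfrac12\log^-w,$$
and the first two terms have $L^2$ norm at most 1. So $pv_k$ is uniformly integrable, and $\|pv_k\|_1\to0$. By Kolmogorov's weak type inequality, $\xi_k\to1$ in measure. Since $\|\xi_k\|_2\le1$, the convergence holds in $L^2$. ∎

### Part (b)

Let $Y(v)=e^{2v}-1-2v$.

**Lemma 3.** *Let $v$ be real with $pv\in L^1$, and let $\lambda$ be the value at $z\in\mathbb D$ of the conjugate Poisson integral of $pv$. Then*
$$P_z\big[p^2|\mathcal E(v)-e^{i\lambda/p}|^2\big]\le C\,P_z[pY(v)].$$

*Proof.* We have $Y(v)\ge(e^v-1)^2$, $Y(v)\ge c\min(|v|,v^2)$, and
$$p\,|\mathcal E(v)-e^{i\lambda/p}|\le p|e^v-1|+C\min(1,|H(pv)-\lambda|).$$
Split $pv$ into the parts where $|pv|\le1$ and $|pv|>1$. Apply the $L^2$ bound for conjugation to the first part and the weak type bound to the second. By conformal invariance, both bounds hold for $P_z\,dm$ when the conjugate function is normalized to vanish at $z$. This gives
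$$P_z[\min(1,|H(pv)-\lambda|^2)]\le CP_z[\min(|pv|,|pv|^2)]\le CP_z[pY(v)].\qquad∎$$

By (F1), the Taylor coefficients of $s_n$ of order at most $d$ are $O(a_n)$. By (F3), it follows that $\int p|\varphi_n|^2d\sigma\le\int p\,dm+C_0a_n$. Therefore
$$0\le\int pY(v_n)\,dm\le S_\infty-S_n+C_0a_n .$$
Lemma 3 with $z=0$, where $\lambda=0$, proves (b). ∎

Applying (b) to $\sigma_l$ gives, for $d\le k\le l$,
$$\|p(\tilde\varphi_k^*/\tilde\varphi_l^*-1)\|_2^2\le C\delta_{k,l},\qquad \delta_{k,l}:=S_l-S_k+C_0a_k\ge0 .\tag{2}$$

### Part (c)

We use a weighted form of the entropy function of Bessonov and Denisov [BD]. The weight destroys their exact identities, and the next lemma bounds the errors.

**Lemma 4.** *Let $|z|\ge\frac12$, $h\in H^2$ and $h(z)=0$. Then $|P_z[ph]|\le C(1-|z|)\|h\|_1$. If also $|\operatorname{Im}h|\le\pi$, then $|P_z[ph]|\le C(1-|z|)^{1/2}$.*

*Proof.* On $\mathbb T$ we have $P_zh=(1-|z|^2)G$, where
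$$G(t)=\frac{th(t)}{(t-z)(1-\bar zt)}\in H^2.$$
Only the Taylor coefficients of $G$ of order at most $d$ contribute to $\int pG\,dm$. They are $O(\|h\|_1)$, because $|G|\le C\|h\|_1$ on $|t|\le\frac14$.

If $|\operatorname{Im}h|\le\pi$, then $\|h-h(0)\|_2\le C$. So $|h(0)|=|h(z)-h(0)|\le C(1-|z|)^{-1/2}$, and the same bound holds for $\|h\|_1$. ∎

Fix $\zeta$ such that $p(\zeta)>0$, $\liminf_N|f_N(\zeta)|=0$, and Fatou's theorem holds at $\zeta$ for all the functions $p\log(1-|f_N|^2)$. These functions are integrable by (F3). By (F4), almost every $\zeta$ qualifies.

For bounded $R$, the claim follows from (a). So consider any sequence of pairs $(n,R)$ with $n,R\to\infty$. Put $z=(1-1/R)\zeta$, and let $\langle\cdot\rangle$ denote the average over $n\le k<n+R$. Define
$$K_k=P_z\Big[p\log\frac{1-|zf_k(z)|^2}{1-|f_k|^2}\Big],\qquad X_k=\frac{|f_k(z)|^2}{1-|f_k(z)|^2}.$$

**Step 1: $\sup_{k\ge n}|K_k|\to0$.** Let $k>N$, $c=zf_k(z)$, and $q=A^*/B$ with $A,B$ from (F5). On $\mathbb T$,
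$$\frac{1-|f_k|^2}{1-|f_N|^2}=\frac{|1+tqf_k|^2}{1-|q|^2}.$$
Using $|1+ab|^2\ge(1-|a|^2)(1-|b|^2)$ twice, we get
$$\Big|\frac{1-|c|^2}{1-\bar ctf_k}\Big|^2\le\frac{1-|c|^2}{1-|f_k|^2}\le\frac1{1-|f_N|^2}\Big|\frac{1+cq}{1+tqf_k}\Big|^2 .$$
Each of the two analytic quotients has a logarithm that vanishes at $t=z$ and has imaginary part bounded by $\pi$. Lemma 4 gives
$$-CR^{-1/2}\le K_k\le -P_z[p\log(1-|f_N|^2)]+CR^{-1/2}.$$
The right side tends to $-p(\zeta)\log(1-|f_N(\zeta)|^2)$, which is arbitrarily small for suitable $N$.

**Step 2: $\langle X_k\rangle\to0$.** Apply (F1), and then Lemma 4 to
$$h=\log(1-\bar\alpha_kf_k)-\log(1-\bar\alpha_kf_k(z))=O(|\alpha_k|).$$
This gives
$$K_k-K_{k+1}=P_z[p]\log\big(1+(1-|z|^2)X_k\big)+O(|\alpha_k|/R).$$
Sum over $n\le k<n+R$. We have $P_z[p]\to p(\zeta)>0$, $\alpha_k\to0$, and $\log(1+\sum y_k)\le\sum\log(1+y_k)$ for $y_k\ge0$. Hence $\langle X_k\rangle\to0$. It follows that
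$$\big\langle -P_z[p\log(1-|f_k|^2)]\big\rangle\le\langle K_k+CX_k\rangle\to0 .\tag{3}$$

**Step 3: $\langle P_z[pY(v_k)]\rangle\to0$.** By (F3),
$$Y(v_k)=-\log(1-|f_k|^2)+y_k,\qquad y_k=|\xi_k|^2-1+2\log|1-s_k|.$$
Again by (F3),
$$\max\big(P_z[|\xi_k|^2-1],\ 2P_z[\log|1-s_k|]\big)\le\frac{2|f_k(z)|}{1-|f_k(z)|}\le2\sqrt{X_k}+4X_k.\tag{4}$$
The functions $(p-p(\zeta))P_z$ are uniformly bounded and tend to zero in $L^2$. Moreover $\||\xi_k|^2-1\|_1\to0$ and $\|\log|1-s_k|\|_2\le C$. So $P_z[py_k]=p(\zeta)P_z[y_k]+o(1)$, uniformly in $k\ge n$. Now use (3), (4) and $Y\ge0$.

**Step 4: the phase.** Let $U=\{p\ge p(\zeta)/2\}$. Let $\lambda_k$ be the constant of Lemma 3 for $v_k$, and put $c_k=e^{i\lambda_k/p(\zeta)}$. Since $|\lambda_k|\le2R\|pv_k\|_1$, for $t\in U$ we have
$$|e^{i\lambda_k/p(t)}-c_k|\le C_\zeta\min\big(1,R|t-\zeta|\,\|pv_k\|_1\big).$$
The right side tends to zero in $L^2(P_z\,dm)$, because the set $\{R|t-\zeta|>M\}$ has harmonic measure at most $C/M$. By Lemma 3 and Step 3, the numbers $Z_k=P_z[1_U|\xi_k-c_k|^2]$ satisfy $\langle Z_k\rangle\to0$.

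Finally, using $1-|\xi_k|^2\le2|\xi_k-c_k|$ on $U$,
$$P_z[1_{U^c}|\xi_k-c_k|^2]\le4P_z[1_{U^c}]+2P_z[|\xi_k|^2-1]+4\sqrt{Z_k}.$$
By (4), the average of the left side tends to zero too. ∎

## 4. Proof of Theorem 2(a)

Here all $\kappa_j=1$, and constants may depend on $\sigma$. We identify $e^{i\theta}$ with $\theta$.

### The phase correction

We have $\tilde\varphi_k^*=e^{i\gamma_k}\varphi_k^*$, where
$$\gamma_k=\tau_k/p,\qquad \tau_k=(Hp-pH)\log|\varphi_k|.$$
The commutator $Hp-pH$ sees only Fourier coefficients of order at most $d$, and its range consists of trigonometric polynomials of degree at most $d$. Since $\varphi_{k+1}^*/\varphi_k^*=(1-\alpha_kzb_k)/\rho_k$, fact (F1) gives
$$\|\tau_{k+1}-\tau_k\|_\infty\le Ca_k\qquad(k\ge d).\tag{5}$$

The hypothesis on the $\kappa_j$ enters only through the estimate
$$\sum_{k=n}^{n+l-1}|\alpha_k|^2=o(1)\sqrt l\qquad\text{as }n\to\infty,\text{ uniformly in }l.\tag{6}$$
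To prove it, call the sum $V$, assume $V>0$, and let $h=\log|\varphi_{n+l}/\varphi_n|$. Then
$$\int h\,dm=\sum\log\rho_k^{-1}\ge V/2,\qquad |h|\le C\sum|\alpha_k|\le C\sqrt{lV}.$$
By Theorem 1(a), $\|ph\|_1\le\varepsilon_n\to0$. Since $m\{p<\delta^2\}\le C\delta$, we get $V/2\le C\delta\sqrt{lV}+\varepsilon_n\delta^{-2}$. The choice $\delta=\sqrt{V/l}/(4C)$ gives $V^2\le C'\varepsilon_nl$, which is (6).

### Almost free motion on a block

For integers $l,\ell$ with $l-3\ell\ge d+2$, put
$$Q_l=(l-2\ell,l-\ell\,],\qquad\Delta_l=\sum_{k=l-3\ell}^l(\delta_{k,l}+a_k).$$

**Lemma 5.** *If $2|s|+2d+2\le\ell$, then $\|p(\mathcal C)(\mathcal C^s-\mathcal C_0^s)1_{Q_l}\|\le C\Delta_l^{1/2}$.*

*Proof.* It suffices to prove the bound $C\eta$ whenever $\Delta_l^{1/2}<\eta\le1$. Let $x$ be supported on the even sites of $Q_l$. Then
$$\mathcal F^{-1}p(\mathcal C)(\mathcal C^s-\mathcal C_0^s)x=p\,t^s\sum_kx_{2k}t^{-k}(\varphi_{2k}^*-\varphi_{2k-2s}^*).$$
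This lies in the span of $\chi_0,\dots,\chi_l$. By (F2), its norm can be computed in $L^2(\sigma_l)$. It is therefore enough to show that $\|p\,Ty\|_2\le C\eta\|y\|$, where
$$Ty=\sum_{l-3\ell\le2k\le l}y_kt^{-k}(\varphi_{2k}^*/\varphi_l^*-1).$$
The operator $T$ is a difference of two isometries into $L^2(m)$. So the set $\{p<\eta\}$ contributes at most $2\eta\|y\|$.

On $\{p\ge\eta\}$, write
$$\varphi_{2k}^*/\varphi_l^*-1=e^{i(\gamma_l-\gamma_{2k})}(\tilde\varphi_{2k}^*/\tilde\varphi_l^*-1)+\sum_{r\ge1}\frac{i^r(\tau_l-\tau_{2k})^r}{r!\,p^r}.$$
By (2) and Cauchy–Schwarz, the first term contributes at most $C\Delta_l^{1/2}\|y\|$. By (5), each of the $2d+1$ coefficients of $\tau_l-\tau_{2k}$ is $O(\Delta_l)$. Expanding the power and using Parseval's identity,
$$\Big\|\sum_ky_kt^{-k}(\tau_l-\tau_{2k})^r\Big\|_2\le(C\Delta_l)^r\|y\|.$$
So the series contributes at most $C(e^{C\Delta_l/\eta}-1)\|y\|\le C\eta\|y\|$.

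For odd sites, take complex conjugates and replace $\varphi_{2k}^*$ by $\varphi_{2k-1}^*$. ∎

### The main estimate

Let $x=x^{(n)}=\mathcal C^{-n}\mathcal F(p/\tilde D)$ and $u=u_n=\mathcal F_0^{-1}x$.

**Proposition 6.** $\big\||u_n|-p\big\|_2\to0$ *as $n\to+\infty$.*

*Proof.* For every trigonometric polynomial $g$,
$$(g(\mathcal C)x)_{2k}=\int t^{k-n}g\,p\,e^{i\gamma_{2k}}\,\overline{\xi_{2k}}\,dm .\tag{7}$$
The derivatives $\gamma_k'$ lie in the finite-dimensional space $\{(\tau/p)':\deg\tau\le d\}$. Fix a norm on this space. It suffices to treat subsequences along which $\|\gamma_{2n}'\|$ is bounded or tends to infinity.

**The bounded case.** Along a further subsequence, $\gamma_{2n}-c_n\to\gamma$ a.e., for some real constants $c_n$. By (5), (7) and Theorem 1(a),
$$e^{-ic_n}x_{2(n+j)}\to\int t^jpe^{i\gamma}dm\qquad\text{for each }j\in\mathbb Z.$$
So $e^{-ic_n}t^nu_n\to pe^{i\gamma}$ weakly. The norms are equal, so the convergence is strong.

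**The unbounded case.** Put $R=\lceil\|\gamma_{2n}'\|^{1/2}\rceil\to\infty$. By (5) and (6), $R^2=O(\sqrt n)$. Moreover, for each fixed $T$,
$$\sum_{|k-2n|\le TR^2}a_k=o(R),\qquad\max_{|k-2n|\le TR^2}\|\tau_k-\tau_{2n}\|_\infty=o(R).\tag{8}$$
We may assume that $\Phi_n=\gamma_{2n}'/R^2\to\Phi\ne0$. The limit is the derivative of a periodic meromorphic function of $\theta$, so it is not constant. Hence $\Phi'$ has finitely many zeros on $\mathbb T$.

Let $F_R(\theta)=\sum_{|s|<R}(1-|s|/R)e^{is\theta}$ be the Fejér kernel. For a fixed integer $M$, define
$$\beta_\theta=\frac{F_R(\cdot-\theta)}{\|F_R\|_2},\qquad x_\theta=\beta_\theta(\mathcal C)x,$$
$$k_\theta=n-\gamma_{2n}'(\theta),\qquad E_\theta=\{2k:|k-k_\theta|\le MR\}.$$
We shall repeatedly use Parseval's identity for vectors:
$$\int\Big\|\sum_se^{-is\theta}y_s\Big\|^2dm(\theta)=\sum_s\|y_s\|^2.\tag{9}$$

**Step 1: the wave packet $x_\theta$ lives on $E_\theta$.** We claim that
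$$\int\|1_{E_\theta^c}x_\theta\|^2dm(\theta)\to e(M)^2,\qquad\text{where }e(M)\to0\text{ as }M\to\infty.\tag{10}$$
Fix $\theta$ with $p(\theta)>0$ at which Theorem 1(c) holds, and let $z=(1-1/R)e^{i\theta}$. Then $|\beta_\theta|\le CR^{-1/2}P_z$.

In (7) with $g=\beta_\theta$, replace $\xi_{2k}$ by the best unimodular constant. The sum over $E_\theta$ of the squared errors is at most
$$\frac CR\sum_{2k\in E_\theta}\min_{|c|=1}P_z[|\xi_{2k}-c|^2],$$
which tends to zero by Theorem 1(c).

In the remaining integral, substitute $t=e^{i(\theta+y/R)}$. The functions $R^{-1/2}\beta_\theta(\theta+y/R)$, $|y|\le\pi R$, are dominated by $C/(1+y^2)$. They converge to $\beta(y)=\sqrt{3/2}\,\sin^2(y/2)/(y/2)^2$. By (8), for each $y$ and uniformly in $2k\in E_\theta$,
$$\gamma_{2k}(\theta+y/R)-\gamma_{2k}(\theta)-\gamma_{2n}'(\theta)y/R\to\Phi'(\theta)y^2/2.$$
So the integral has modulus $R^{-1/2}\big(p(\theta)|\Psi_\theta((k-k_\theta)/R)|+o(1)\big)$, where
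$$\Psi_\theta(\lambda)=\frac1{2\pi}\int_{\mathbb R}\beta(y)e^{i\lambda y+i\Phi'(\theta)y^2/2}dy,\qquad\int_{\mathbb R}|\Psi_\theta|^2=1 .$$
Hence $\|1_{E_\theta}x_\theta\|^2\to p(\theta)^2\int_{-M}^M|\Psi_\theta|^2$, while $\|x_\theta\|=\|\beta_\theta p\|_2\to p(\theta)$. Since $\|x_\theta\|\le\|p\|_\infty$, dominated convergence gives (10).

**Step 2: the motion is free for times of order $R$.** We claim that, for every fixed integer $L\ge1$,
$$\max_{|s|\le LR}\|(\mathcal C^s-\mathcal C_0^s)x\|\to0 .\tag{11}$$
Fix $T$ and take $\ell=3LR$. For $0\le r\le3\ell$, the sum of $S_l-S_{l-r}$ over $|l-2n|\le TR^2$ telescopes to $r$ differences. Each is $o(1)$, because $S_k$ converges. Together with (8), this gives
$$\sum_{|l-2n|\le TR^2}\Delta_l=o(R^2).$$
So for some residue class of $l$ modulo $\ell$, the corresponding sum is at most $\varepsilon_n^2R$, with $0<\varepsilon_n\to0$.

Call a block $Q_l$ of this class and range *good* if $\Delta_l\le\varepsilon_n$. At most $\varepsilon_nR$ of these blocks are not good. Let $\mathcal B$ be the complement in $\mathbb Z_+$ of the union of the good blocks.

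We have $x=p(\mathcal C)x'$ with $\|x'\|=1$. By the adjoint of Lemma 5 and the band structure,
$$\|1_{\mathcal B^c}(\mathcal C^s-\mathcal C_0^s)x\|^2\le C\varepsilon_n\sum_{Q_l\text{ good}}\|1_{[l-3\ell,l]}x'\|^2\le C\varepsilon_n.$$

Let $\mathcal B'$ and $\mathcal B''$ be the neighbourhoods of $\mathcal B$ of radii $2LR$ and $2(L+1)R$. The band structure also gives
$$\|1_{\mathcal B}(\mathcal C^s-\mathcal C_0^s)x\|\le2\|1_{\mathcal B'}x\|,\qquad \|1_{\mathcal B'}x\|\le\|1_{\mathcal B''}\mathcal C^rx\|\quad(|r|<R).$$
Square the second inequality and average it with the weights $|\widehat{\beta_0}(r)|^2$. By (9) and (10),
$$\|1_{\mathcal B'}x\|^2\le\int\|1_{\mathcal B''}x_\theta\|^2dm(\theta)\le e(M)^2+o(1)+\|p\|_\infty^2\,m\{\theta:E_\theta\cap\mathcal B''\ne\emptyset\}.$$

If $E_\theta$ meets $\mathcal B''$, then $2n-2R^2\Phi_n(\theta)$ is within $O(R)$ of $\mathcal B$. For large $n$, this forces either $|\Phi_n(\theta)|\ge T/3$ or $\Phi_n(\theta)\in\mathcal N_n$, where $\mathcal N_n\subset\mathbb R$ has length $O(\varepsilon_n)$.

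The second alternative occurs on a set of measure $o(1)$. Indeed, after removing arbitrarily small neighbourhoods of the zeros of $p$ and $\Phi'$, we are left with finitely many arcs on which $|\Phi_n'|\ge c>0$ for large $n$. Therefore
$$\limsup_n\|1_{\mathcal B'}x\|^2\le e(M)^2+C\,m\{|\Phi|\ge T/3\}.$$
Letting $M,T\to\infty$ proves (11).

**Step 3: conclusion.** By (9), (10) and (11), we can write $\beta_\theta u=y_\theta+r_\theta$, where
$$y_\theta=\mathcal F_0^{-1}1_{E_\theta}x_\theta,\qquad\int\|r_\theta\|_2^2\,dm(\theta)\le e(M)^2+o(1).$$
The Fourier spectrum of $y_\theta$ lies in an interval of length $2MR$. Hence
$$\big\||y_\theta|(\cdot+h)-|y_\theta|\big\|_2\le MR|h|\,\|p\|_\infty.$$
For each $t$, the number $|u(t)|$ is the $L^2(dm(\theta))$ norm of $\beta_\theta(t)u(t)$. The triangle inequality now gives, uniformly in $h$,
$$\big\||u|(\cdot+h)-|u|\big\|_2\le C\min(1,MR|h|)+2e(M)+o(1).$$
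Since $F_{LR}(h)\le C/(LRh^2)$ for $|h|\le\pi$, it follows that
$$\big\|(F_{LR}*|u|^2)^{1/2}-|u|\big\|_2^2\le\int F_{LR}(h)\big\||u|(\cdot+h)-|u|\big\|_2^2\,dm(h)\le C\Big(\frac ML+e(M)^2\Big)+o(1).$$

Next let $g_\theta(t)=(LR)^{-1/2}\sum_{0\le s<LR}e^{-is\theta}t^s$. Then
$$\|g_\theta(\mathcal C_0)x\|^2=(F_{LR}*|u|^2)(\theta),\qquad\|g_\theta(\mathcal C)x\|^2=(F_{LR}*p^2)(\theta).$$
By (9) and (11), the square roots of these two functions differ by $o(1)$ in $L^2$. Also $F_{LR}*p^2\to p^2$ uniformly. So
$$\limsup_n\big\||u_n|-p\big\|_2^2\le C\big(M/L+e(M)^2\big).$$
Let $L\to\infty$ and then $M\to\infty$. ∎

### Construction of the modifier

By Proposition 6, we can approximate $\arg(t^nu_n)$ by a real trigonometric polynomial $W_n$ so that $\|u_n-t^{-n}e^{iW_n}p\|_2\to0$.

Let $g$ be a trigonometric polynomial. The operator $g(\mathcal C)-g(\mathcal C_0)$ is compact, and $x^{(n)}\to0$ weakly by the Riemann–Lebesgue lemma. Therefore
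$$\mathcal C^n\mathcal C_0^{-n}e^{iW_n(\mathcal C_0)}\mathcal F_0(gp)=\mathcal C^ng(\mathcal C_0)x^{(n)}+o(1)=\mathcal C^ng(\mathcal C)x^{(n)}+o(1)=\Omega_+\mathcal F_0(gp)+o(1).$$
The functions $gp$ are dense in $L^2(m)$. This proves the claim as $n\to+\infty$.

For the other direction, use $x=\mathcal C^n\mathcal F\big(p/\overline{\tilde D}\big)$ with $n\to+\infty$. For real $g$, the coordinate $(g(\mathcal C)x)_{2k-1}$ is the complex conjugate of the integral in (7), with $\gamma_{2k-1},\xi_{2k-1}$ in place of $\gamma_{2k},\xi_{2k}$. We used (7) only for real $g$, so the same proof applies with odd sites. ∎

## 5. Proof of Theorem 2(b)

**Proposition 7.** *There is a purely absolutely continuous $\sigma$ with $(\alpha_{k+1}-\alpha_k)\in\ell^2$ and $\alpha\in\bigcap_{q>4}\ell^q$, and there are $n_j\to\infty$, such that*
$$\|\mathcal F_0^{-1}\mathcal C^{\mp n_j}x\|_{L^1(m)}\to0\qquad\text{for every }x\in\ell^2(\mathbb Z_+).$$

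We first deduce Theorem 2(b). Simon and Zlatoš [SZ] proved that $|1-t|^4\log w\in L^1$ if and only if $\alpha\in\ell^6$ and the second differences of $\alpha$ are in $\ell^2$. So, after a rotation taking $1$ to a point $\zeta_j$ with $\kappa_j\ge2$, our measure is in $(pS)$. The rotation conjugates $\mathcal F_0^{-1}\mathcal F$ by the corresponding change of variable, so the displayed property persists.

Suppose that $\mathcal C^nM_n(\mathcal C_0)$ has a strong limit $\Omega$ as $n\to\pm\infty$. By uniform boundedness, $\|M_n\|_\infty\le C$ along this sequence. For $g\in L^2(m)$ and $x=\Omega\mathcal F_0g$, we have $\|M_ng-\mathcal F_0^{-1}\mathcal C^{-n}x\|_2\to0$. So $M_{\pm n_j}g\to0$ in $L^1$. These functions are dominated by $C|g|$, so they tend to zero in $L^2$. Hence $x=0$, and $\Omega=0$.

It remains to prove Proposition 7. A wide bump in $\alpha$ will disperse the wave, and many narrow bumps will then make its phase almost piecewise linear.

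### One bump

Let $r(\theta)=\cot(\theta/2)$. Its derivative maps each of $(0,\pi)$ and $(\pi,2\pi)$ diffeomorphically onto $(-\infty,-\frac12)$, and
$$rr''=r'(1+2r').\tag{12}$$
Fix $0\le h\in C_c^\infty(0,1)$ with $\int h^2=2$. The *bump of mass $\mu$ and width $\ell$* is the string $\alpha_k=-\sqrt{\mu/\ell}\,h(k/\ell)$, $0\le k<\ell$. It satisfies
$$\sum|\alpha_k|^q\le C_q\,\mu^{q/2}\ell^{1-q/2},\qquad\sum|\alpha_{k+1}-\alpha_k|^2\le C\mu\ell^{-2}.\tag{13}$$

**Lemma 8.** *Let $A,B$ be the Wall polynomials of the bump. As $\ell\to\infty$, we have $A=O(\ell^{-N})$ for every $N$, and $\arg B-\mu r\to0$ with all derivatives. Both statements are uniform for bounded $\mu$ and on compact subsets of $\mathbb T\setminus\{1\}$.*

*Proof.* We use the usual adiabatic expansion. Extend the bump by zeros, so that $f_\ell=0$ and $f_0=A/B$. Put $\epsilon=\ell^{-1/2}$. Writing $f_k(z)=U(k/\ell)$, the recursion (F1) becomes
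$$U(y)-zU(y+\epsilon^2)=-\epsilon\sqrt\mu\,h(y)\big(1-zU(y)U(y+\epsilon^2)\big).$$
Insert $U=\sum_{i=1}^J\epsilon^iU_i$ and expand in $\epsilon$. At order $i$, the equation expresses $(1-z)U_i$ as a linear combination of derivatives of earlier terms, plus $h$ times a polynomial in earlier terms and their derivatives.

This defines smooth functions $U_i$ supported in $\operatorname{supp}h$. The resulting $U$ is $O(\epsilon)$, vanishes at $0$ and $1$, and solves the equation up to $O(\epsilon^{J+1})$. For $|z|=1$, each step of the recursion is a hyperbolic isometry of $\mathbb D$, so the errors only add. Thus $|f_0|=O(\ell\epsilon^{J+1})$. Since $J$ is arbitrary and $|A|^2=|f_0|^2/(1-|f_0|^2)$, the first claim follows.

By the local Bernstein inequality, the derivatives of $|A|^2$ obey the same bounds. So $\log|B|=\frac12\log(1+|A|^2)\ge0$ tends to zero with all derivatives away from $1$. Its integral is $\sum\log\rho_k^{-1}=\mu+o(1)$. Hence $\log|B|\,dm-\mu\delta_1\to0$ weakly. The second claim follows from $\arg B=H\log|B|$ and $H\delta_1=r$. ∎

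By (F5), crossing a bump multiplies $\varphi^*$ by $e^{i\arg B}(1+O(|A|))$.

### The construction

We proceed in stages $j=2,3,\dots$, starting with $N_2=0$. At stage $j$, the $\alpha_k$ with $k<N_j$ are given. Let $\Gamma_j=[1/j,2\pi-1/j]$, and let $R$ be a large multiple of $2j^2$. Until $R$ is fixed, $o(1)$ refers to $R\to\infty$ with $j$ fixed.

First place a bump of mass $R^2$ starting at $N_j$. By Lemma 8 and (13), we can make it so wide that:

- $|A|\le R^{-2}$ on $\Gamma_j$ and $\|\arg B-R^2r\|_{C^4(\Gamma_j)}\le1$;
- both sums in (13), with $q=4$, are at most $1/R$.

Choose $n$ so that $2(n-jR^2)$ lies beyond this bump. Put
$$x_k=(k-n)/R^2,\qquad\mathcal W=\{k:-j\le x_k<-\tfrac12-\tfrac1j\}.$$
Divide $\mathcal W$ into blocks $I$ of length $jR$. Write $k_I$ for the first point of $I$, and $x_I=x_{k_I}$. Divide each block into $j^3$ equal cells. The $i$-th cell starts at $k_I+\nu_iR$, where $\nu_i=i/j^2$ and $0\le i<j^3$.

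For each $I$ and each $i\ge1$, place a bump starting at the index $2(k_I+\nu_iR)$, with
$$\text{width }\ \ell=\lfloor R/\log R\rfloor,\qquad\text{mass }\ \frac{\nu_i^2-\nu_{i-1}^2}{2x_I(1+2x_I)}.$$
Set all other coefficients with index in $[N_j,2n)$ equal to zero, and put $N_{j+1}=2n$.

There are $O_j(R)$ narrow bumps, with positive masses $O_j(1)$. By (13) and Lemma 8,
$$\sum_{\text{stage }j}\big(|\alpha_k|^{4+1/j}+|\alpha_{k+1}-\alpha_k|^2\big)+\sup_{\Gamma_j}\Big|\log\Big|\frac{\varphi_{N_{j+1}}}{\varphi_{N_j}}\Big|\Big|=o(1).\tag{14}$$

Call $k\in\mathcal W$ *free* if it is not among the first $\ell$ points of its cell. All but $o(R^2)$ points of $\mathcal W$ are free.

Let $\Theta_k$ be $\arg\varphi_{N_j}^*$ plus the sum of $\arg B$ over the bumps of this stage that start at an index at most $2k$. By Lemma 8, on $\Gamma_j$ and for free $k$,
$$\varphi_{2k}^*=\varphi_{2k-1}^*=|\varphi_{N_j}|\,e^{i\Theta_k}\big(1+O(R^{-2})\big).\tag{15}$$
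For $k$ in the $i$-th cell of $I$, the same lemma gives, uniformly and in $C^4(\Gamma_j)$,
$$\Theta_k/R^2=r+o(1),\qquad\Theta_k-\Theta_{k_I}=\frac{\nu_i^2\,r}{2x_I(1+2x_I)}+o(1).\tag{16}$$

### The wave at time $n$

Let $g$ be real and smooth, with compact support in one of $(0,\pi)$ and $(\pi,2\pi)$. Fix a compact interval $J$ in the same half, containing $\operatorname{supp}g$ in its interior. For $j\ge j_0(g)$ we have $J\subset\Gamma_j$ and $r'(J)\subset(-j,-\frac12-\frac1j)$.

Define $G(r'(y))=g(y)/\sqrt{2\pi|r''(y)|}$ for $y\in J$, and $G=0$ elsewhere. Then $\int_{\mathbb R}G^2=\|g\|_2^2$. Put
$$c_k=\int t^{k-n}g\,\frac{\overline{\varphi_{2k}^*}}{|\varphi_{N_j}|}\,dm,\qquad\Lambda_k(\theta)=(k-n)\theta-\Theta_k(\theta).$$
Use (15), (16) and the stationary phase theorems [Hö, Theorems 7.7.1 and 7.7.5], with large parameter $R^2$. Uniformly in free $k$,
$$c_k=R^{-1}\big(\omega\,G(x_k)e^{i\Lambda_k(y_k)}+o(1)\big).$$
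Here $\omega=e^{\pm i\pi/4}$, and $y_k$ is the unique critical point of $\Lambda_k$ in $J$. It exists whenever $x_k$ is near $\operatorname{supp}G$.

Consider a block with $x_I\in\operatorname{supp}G$, and put $y_I=y_{k_I}$. Then $r'(y_I)=x_I+o(1)$. Let $k=k_I+\nu R$ lie in the $i$-th cell. By (12), (16) and Taylor's formula,
$$\Lambda_k(y_I+s/R)=\Lambda_{k_I}(y_I)+(k-k_I)y_I-\frac{\nu_i^2}{2r''(y_I)}+\nu s-\frac{r''(y_I)}2s^2+o(1),$$
in $C^1$ on bounded sets of $s$. Taking critical values,
$$\Lambda_k(y_k)=\Lambda_{k_I}(y_I)+(k-k_I)y_I+\frac{\nu^2-\nu_i^2}{2r''(y_I)}+o(1).$$
Since $|\nu^2-\nu_i^2|\le2/j$, there are unimodular constants $\omega_I$ such that, for free $k\in I$,
$$c_k=R^{-1}\Big(G(x_I)\,\omega_Ie^{iky_I}\big(1+O_g(1/j)\big)+o(1)\Big).\tag{17}$$
For the other blocks $G(x_k)=o(1)$, so (17) holds with arbitrary $y_I$ and $\omega_I$.

Define a cutoff by
$$\sum_i\eta_it^i=\frac1R\Big(\sum_{0\le i<R}t^i\Big)\Big(\sum_{0\le i<(j-1)R}t^i\Big).$$
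By Cauchy–Schwarz, this polynomial has $L^1$ norm at most $\sqrt j$. The $\eta_i$ lie in $[0,1]$, vanish outside $[0,jR)$, and equal 1 at all but $2R$ points of that interval. Put
$$v=\sum_kv_kt^{-k},\qquad v_k=R^{-1}G(x_I)\,\omega_I\,\eta_{k-k_I}e^{iky_I}\quad(k\in I).$$
The points $x_I$ have spacing $j/R$. Hence
$$\|v\|_1\le\frac{\sqrt j}R\sum_I|G(x_I)|=j^{-1/2}\int|G|+o(1).$$
Together with (17) and Riemann sums for $\int G^2$, this yields
$$\|v\|_1^2+\big|\|v\|_2^2-\|g\|_2^2\big|+\sum_{k\text{ free}}|c_k-v_k|^2+\sum_{k\text{ not free}}|v_k|^2\le\frac{C_g}j+o(1).\tag{18}$$

### End of the proof

Fix in advance a sequence $g_1,g_2,\dots$ of such functions whose span is dense in $L^2(m)$. At stage $j$, choose $R$ so large that:

- the quantity in (14) is at most $2^{-j}$;
- the $o(1)$ in (18) is at most $1/j$ for each $g\in\{g_1,\dots,g_j\}$ with $j_0(g)\le j$.

Let $n_j$ be the resulting $n$.

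By (14), $\alpha$ has the stated summability. Also $|\varphi_{N_j}|^{-2}$ converges locally uniformly on $\mathbb T\setminus\{1\}$ to a positive continuous function $w$. By (F2), $d\sigma=w\,dm$ on that set. Since all $\alpha_k\le0$, we have $\varphi_k(1)\ge1$ for all $k$. By Bessel's inequality there is no atom at $1$. So $\sigma$ is purely absolutely continuous.

Fix $g$ in our sequence, and let $v^{(j)}$ be its polynomial from stage $j$. The functions $\psi_j=g/(w|\varphi_{N_j}|)$ converge in $L^2(\sigma)$ to $g/\sqrt w$, which has norm $\|g\|_2$.

Let $u_j=\mathcal F_0^{-1}\mathcal C^{-n_j}\mathcal F\psi_j$. For free $k$, the coefficient of $t^{-k}$ in $u_j$ is exactly $c_k$. By (18), the quantities $\langle u_j,v^{(j)}\rangle$, $\|v^{(j)}\|_2^2$ and $\|u_j\|_2^2$ all tend to $\|g\|_2^2$. Thus $\|u_j-v^{(j)}\|_2\to0$, and so $\|u_j\|_1\to0$.

By (15), the coefficient of $t^k$ in $\mathcal F_0^{-1}\mathcal C^{n_j}\mathcal F\psi_j$ is $\bar c_k$ for free $k$. The same argument applies to it, with $\overline{v^{(j)}}$ in place of $v^{(j)}$.

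Finally, the vectors $\mathcal F(g/\sqrt w)$ span a dense subspace of $\ell^2$, and the maps $\mathcal F_0^{-1}\mathcal C^{\mp n_j}:\ell^2\to L^1(m)$ are contractions. This proves Proposition 7, and with it Theorem 2(b). ∎

## References

[BD] R. Bessonov, S. Denisov, *Zero sets, entropy, and pointwise asymptotics of orthogonal polynomials*, J. Funct. Anal. 280 (2021); arXiv:1911.11280.

[BN] R. Bessonov, A. Nicolau, *From local to global asymptotic behaviour of orthogonal polynomials*, arXiv:2606.04640.

[CK] M. Christ, A. Kiselev, *Scattering and wave operators for one-dimensional Schrödinger operators with slowly decaying nonsmooth potentials*, Geom. Funct. Anal. 12 (2002); arXiv:math/0110140.

[De] S. Denisov, *Pointwise behavior of SU(1,1) nonlinear Fourier transform*, arXiv:2605.25108.

[DK] S. Denisov, S. Kupin, *Asymptotics of the orthogonal polynomials for the Szegő class with a polynomial weight*, J. Approx. Theory 139 (2006); arXiv:math/0404506.

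[DY] S. Denisov, G. Young, *Wave operators for Jacobi matrices*, arXiv:2604.18442.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[Kh] S. Khrushchev, *Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued fractions in $L^2(\mathbb T)$*, J. Approx. Theory 108 (2001).

[MNT] A. Máté, P. Nevai, V. Totik, *Szegő's extremum problem on the unit circle*, Ann. of Math. 134 (1991).

[Si] B. Simon, *Orthogonal Polynomials on the Unit Circle*, Parts 1 and 2, AMS, 2005.

[SZ] B. Simon, A. Zlatoš, *Higher-order Szegő theorems with two singular points*, J. Approx. Theory 134 (2005); arXiv:math-ph/0409065.
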